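\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\wY}{\widetilde Y}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
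\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Obstructions of order five, seven and eleven]{Transcendental obstructions of order five, seven and eleven to the Hasse principle on general K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Brauer classes of order $5$, $7$ and $11$ can obstruct the Hasse principle on K3 surfaces of geometric Picard rank one over number fields. In each example the class generates the Brauer group modulo constants. For the primes $5$ and $7$ we deform explicit counterexamples over $\bQ$ of larger Picard rank. For the prime $11$ we deform a singular K3 surface over $\bF_2$ that has a single rational point.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over a number field $k$. Each class $\sA\in\Br(X)$ determines a closed set $X(\bA_k)^{\sA}$ of adelic points, those at which the local invariants of $\sA$ add up to zero, and this set contains $X(k)$. The class \defi{obstructs weak approximation} if $X(\bA_k)^{\sA}\ne X(\bA_k)$. It \defi{obstructs the Hasse principle} if, in addition, $X(\bA_k)^{\sA}$ is empty. The subgroup $\Br_0(X)$ of constant classes obstructs nothing. If $\Pic(\overline X)\simeq\bZ$, then $H^1(k,\Pic(\overline X))=0$, so every nonconstant class is \defi{transcendental}: it remains nonzero over $\bar k$.

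Hassett, V\'arilly-Alvarado and Varilly \cite{HVAV} found a K3 surface over $\bQ$ of geometric Picard rank one on which a class of order $2$ obstructs weak approximation. Obstructions to the Hasse principle on such surfaces were then constructed by Hassett and V\'arilly-Alvarado \cite{HVA} in order $2$, and by Berg and V\'arilly-Alvarado \cite{BVA} in order $3$. In higher Picard rank, Corn and Nakahara \cite{CN} gave an algebraic obstruction of order $3$, and Gvirtz, Loughran and Nakahara \cite{GLN} showed that classes of even order do not account for it. Classes of larger prime order are known to obstruct weak approximation \cite{IS,ATN}; see also \cite{BN}. As far as we know, no prime greater than $3$ has been shown to obstruct the Hasse principle on any K3 surface over any number field. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(n,2d)$ be one of the pairs
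\[
(5^m,10j),\qquad (7^m,14j),\qquad (11,14),\qquad\text{where } m\ge1,\ j\ge2 .
\]
Then there exist a number field $k$, a K3 surface $X$ over $k$, and a class $\sA\in\Br(X)$ such that
\begin{enumerate}
\item $\Pic(\overline X)=\bZ h$ with $h^2=2d$;
\item $\Br(X)/\Br_0(X)$ is cyclic of order $n$, generated by $\sA$;
\item $X(\bA_k)\ne\emptyset$ and $X(\bA_k)^{\sA}=\emptyset$;
\item every proper subgroup of $\Br(X)/\Br_0(X)$ is orthogonal to all of $X(\bA_k)$.
\end{enumerate}
As $k$ varies, these surfaces are Zariski dense in the moduli space of polarized K3 surfaces of degree $2d$.
\end{theorem}

Together with \cite{HVA,BVA}, this shows that every prime $\ell\le 11$ is the order of an obstruction to the Hasse principle on a K3 surface of geometric Picard rank one. It also shows that classes of arbitrarily large odd order can be needed.

Unlike \cite{HVAV,HVA,BVA}, we do not control the field $k$. For $\ell=5$ and $7$ we can work over $\bQ$ if we allow a larger Picard rank. Let $Z_\ell\to\bP^1_\bQ$ be the minimal elliptic surface, with base coordinate $s$, given by
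\begin{equation}\label{eq:modular}
\begin{aligned}
Z_5&\colon\ y^2+(1-t)xy-ty=x^3-tx^2, && t=s+s^{-1}-5,\\
Z_7&\colon\ y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2, && t=s.
\end{aligned}
\end{equation}
The section $(0,0)$ has order $\ell$, so $\bZ/\ell\bZ$ acts on $Z_\ell$ by translations.

\begin{theorem}\label{thm:Q}
Let $(\ell,p)$ be $(5,11)$ or $(7,631)$. Let $\chi\colon\Gal(\overline\bQ/\bQ)\to\bZ/\ell\bZ$ be a character of conductor $p$, and let $X_\ell$ be the twist of $Z_\ell$ by $\chi$. Then $X_\ell$ is a K3 surface over $\bQ$. The cyclic algebra $(\chi,s)$ lies in $\Br(X_\ell)[\ell]$ and obstructs the Hasse principle, both over $\bQ$ and over $\bQ(\sqrt{-p})$.
\end{theorem}

The example of order $11$ comes from the quartic surface over $\bF_2$ defined by
\begin{equation}\label{eq:quartic}
f_4=x^2y^2+x^2yz+xy^2(z+w)+zw(z+w)(x+y+z)+w^4 .
\end{equation}
It has a birational model of degree $14$ whose only rational point is a singularity $uu'=z^{11}$. We lift this model to $\bZ_2$ so that the valuation of $u$ lies between $1$ and $10$ at every $2$-adic point. We then construct a Brauer class whose invariant is this valuation divided by $11$.

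Two further steps are needed: we must pass from this $2$-adic example to a global one, and we must deform a global example to Picard rank one without losing the obstruction. Both rest on a variant of Moret-Bailly's method for Skolem problems \cite{MB}, in which a given local behavior is imposed at \emph{exactly one} place above a given prime.

\subsection{Outline of the Paper}
Theorem~\ref{thm:Q} is proved in \S\ref{S:twists}. In \S\ref{S:fibers} we find fibers with prescribed local invariants in a family of K3 surfaces. We use them in \S\ref{S:Picard} to pass to Picard rank one and to compute the Brauer group. The surface \eqref{eq:quartic} is studied in \S\ref{S:F2}, and the class of order $11$ is built in \S\ref{S:eleven}. Theorem~\ref{thm:main} follows in \S\ref{S:proof}. The finite calculations, all of which can be done by hand, are in \S\ref{S:computations}.

\subsection{Notation}
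We write $\kappa(P)$ for the residue field of a point $P$. For $\sA\in\Br(X)$, we put
\[
I(X,\sA)=\{\inv\sA(x):x\in X(K)\}\quad\text{or}\quad
I(X,\sA)=\Big\{\sum_v\inv_v\sA(x_v):(x_v)\in X(\bA_k)\Big\},
\]
according as $X$ is defined over a local field $K$ or a number field $k$. Thus $\sA$ obstructs the Hasse principle if and only if $I(X,\sA)$ is nonempty and does not contain $0$. By the Weil bounds, a K3 surface over $\bF_q$ has at least $q^2-22q+1$ rational points, and so has one if $q\ge23$.

\section{Twists of elliptic modular surfaces}\label{S:twists}

The equations \eqref{eq:modular} are the Tate normal forms for a point $T=(0,0)$ of order $\ell$ \cite{Kub}. Their discriminants are $t^5\delta(t)$ and $t^7(t-1)^7\delta(t)$, where
\[
\delta(t)=t^2-11t-1\quad(\ell=5),\qquad \delta(t)=t^3-8t^2+5t+1\quad(\ell=7).
\]
Suppose that $t$ lies in a discretely valued field. If $t$ has positive valuation, or if $\ell=7$ and $t-1$ has positive valuation, then the equation reduces to $y^2+xy=x^3$. If $t$ has negative valuation, it reduces to $y^2-xy=x^3$ after we scale $(x,y)$ by $(t^2,t^3)$ for $\ell=5$, or by $(t^4,t^6)$ for $\ell=7$. In all these cases
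\begin{equation}\label{eq:node}
\text{the reduction is split multiplicative, and $T$ reduces to the node.}
\end{equation}
Hence the singular fibers of $Z_5$ and $Z_7$ are $4I_5+4I_1$ and $3I_7+3I_1$, and both surfaces are K3. Moreover, translation by $T$ permutes the components of each $I_\ell$ fiber cyclically. The local conditions in the next proof are familiar from descent by $\ell$-isogeny; compare \cite{Fis}.

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
The fibers of $X_\ell$ over $s=0$ and $s=\infty$ are integral, and $\chi$ is trivial on their function fields. So $\sA=(\chi,s)$ has no residues and lies in $\Br(X_\ell)$.

Let $K$ be a completion of $\bQ$ or $\bQ(\sqrt{-p})$ at a place $v$. If $\chi$ is trivial on $K$, as it is for archimedean $v$, then $X_\ell(K)=Z_\ell(K)\neq\emptyset$ and $\sA$ vanishes. Assume from now on that $\chi$ is nontrivial on $K$.

To compute invariants, it suffices by continuity to consider a $K$-point of $X_\ell$ on a smooth fiber. It gives a $\overline K$-point $Q$ of the corresponding elliptic curve with $gQ-Q=\chi(g)T$ for all $g\in\Gal(\overline K/K)$. This is incompatible with \eqref{eq:node}, since the Galois group acts trivially on the component group in the split multiplicative case. So $t$ is a unit, and so is $t-1$ if $\ell=7$. It follows that $s$ is a unit. If $v\nmid p$, then $\chi$ is unramified and $(\chi,s)=0$.

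There is one place $v$ above $p$. Its residue field is $\bF_p$, and $\chi$ is totally and tamely ramified there. Thus $gQ-Q=T$ for some $g$ in the inertia group. As $T$ does not reduce to the origin, the fiber has bad reduction, that is, $\delta(t)\equiv0$. This forces
\[
s\equiv 7,8\pmod{11},\qquad\text{respectively}\qquad s\equiv56,170,413\pmod{631}.
\]
None of these residues is an $\ell$-th power (\S\ref{ss:residues}), so $(\chi,s)\ne0$.

It remains to find $K$-points. For $v\mid p$, the residues above are simple roots of $\delta(t)$ as a function of $s$. They lift to fibers of type $I_1$ over $\bQ_p$. The node of such a fiber is fixed by translation, so it is a $\bQ_p$-point of $X_\ell$. For $v\nmid p$, it is enough to find a fiber of $Z_\ell$ with good reduction, because its unramified twist has a point by Lang's theorem. For $\ell=5$, the fibers $s=\pm1$ have coprime discriminants $-3^5\cdot41$ and $-7^5\cdot5^3$. For $\ell=7$, the fibers $s=2,3$ have discriminants $-2^7\cdot13$ and $-6^7\cdot29$. This leaves only $v\mid2$, where $\chi$ is trivial because $2^{45}\equiv1\pmod{631}$.
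\end{proof}

\begin{lemma}\label{lem:polarization}
Let $\Phi$ be the fiber class of $X_\ell$. For each $j\ge2$ there is an ample $h\in\Pic(X_\ell)$ with $h^2=2\ell j$, such that $h$ and $\Phi$ span a primitive sublattice of rank two in $\Pic(\overline X_\ell)$.
\end{lemma}

\begin{proof}
The $\ell$ multiples of $T$ are disjoint $(-2)$-curves, and their union $\Gamma$ descends to $X_\ell$. Put $h=\Gamma+(j+1)\Phi$. Then $h^2=2\ell j$, and $h$ has degree $j-1$ on each component of $\Gamma$. Every fiber component meets $\Gamma$, so $h$ is ample. The pair $(\Gamma,\Phi)$ has degrees $(1,0)$ on a component of an $I_\ell$ fiber and $(-2,1)$ on a component of $\Gamma$. This gives primitivity.
\end{proof}

\section{Fibers with prescribed local invariants}\label{S:fibers}

In this section $k$ is a totally imaginary number field. Let $C$ be a smooth affine geometrically integral curve over $k$, with smooth completion $\overline C$ and reduced boundary $D$. Let $\calX\to C$ be a smooth projective family of K3 surfaces with nonconstant period map, and let $\sA\in\Br(\calX)$.

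\subsection{Neutral points}
Let $v$ be a finite place, and put $C_v=C\times_kk_v$. For a closed point $P$ of $C_v$, write $I(P)=I(\calX_P,\sA)$, computed over $\kappa(P)$. We call $P$ \defi{neutral} if $I(P)=\{0\}$. In particular, the fiber over a neutral point has a $\kappa(P)$-point.

\begin{lemma}\label{lem:constant}
For a finite extension $L/k_v$, the set $\inv\sA(\calX_P(L))$ is a locally constant function of $P\in C(L)$. Hence a small perturbation of a reduced effective divisor on $C_v$ does not change the residue fields of its points or their sets $I(P)$.
\end{lemma}

\begin{proof}
The points of $\calX(L)$ with a given invariant form an open and closed set. The map $\calX(L)\to C(L)$ is open by smoothness and closed by properness. This proves the first claim. The second follows from Krasner's lemma.
\end{proof}

\begin{lemma}\label{lem:neutral}
The curve $C_v$ has infinitely many neutral points.
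\end{lemma}

\begin{proof}
We use Green's density argument \cite[Proposition~5.20]{Voi}. Lift $\sA$ to $a\in H^2(\calX,\mu_n)$ for some $n$. Trivialize the cohomology of the fibers over a disc in $C(\bC)$ on which the period map $\tau\mapsto[\omega(\tau)]$ is an immersion. The real classes $\lambda$ for which $\lambda\cdot\omega(\tau)$ has a simple zero form an open cone. It is nonempty, because $\omega'(\tau)$ has a nonzero $(1,1)$-component. So it contains an integral class congruent to $a$ modulo $n$.

By the Lefschetz $(1,1)$ theorem, $a$ is the class of a line bundle on some complex fiber. Specializing if necessary, we may take this fiber over a point $P_1\in C(\bar k)$. Then, over some finite extension $L$ of $k_v$, the surface $\calX_{P_1}$ has a point and $\sA$ vanishes on it. The points of $C(L)$ that generate $L$ over $k_v$ are dense, and those near $P_1$ are neutral by Lemma~\ref{lem:constant}.
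\end{proof}

Let $\Pic(\overline C_v,D)$ be the group of divisors on $C_v$ modulo the divisors of functions equal to $1$ on $D$. Its degree zero part is $J(k_v)$, where $J$ is the generalized Jacobian of modulus $D$. Let
\[
G_v\subseteq\Pic(\overline C_v,D)
\]
be the subgroup generated by the neutral points.

\begin{lemma}\label{lem:open}
There are a sum $A_v$ of neutral points and an open subgroup $U_v\subseteq J(k_v)$ such that every class in $A_v+U_v$ is represented by a sum of distinct neutral points. These points may be chosen outside any given finite set. In particular, $U_v\subseteq G_v$.
\end{lemma}

\begin{proof}
Let $A_v$ be a sum of distinct neutral points of total degree $e\ge2g(\overline C)+\deg D$. The Abel map $\Sym^eC_v\to\Pic^e(\overline C_v,D)$ is smooth, hence open on $k_v$-points. So Lemma~\ref{lem:constant} provides $U_v$. If $A$ is one of the resulting divisors, then $\calO(A-D)$ is generated by its sections. Adding a small general such section to $1\in H^0(\calO(A))$ moves $A$ off a given finite set, within its class.
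\end{proof}

\subsection{Closed points}
The proof of the next statement follows the method of \cite{MB}. The extra feature is that each divisor $E_v$ occurs only once.

\begin{proposition}\label{prop:global}
Let $\Theta$ be a divisor on $C$. There is a finite set $S_0$ of finite places with the following property. Let $S\supseteq S_0$ be a finite set of finite places. For $v\in S$, let $E_v$ be a reduced effective divisor on $C_v$, possibly zero, with $\Theta-E_v\in G_v$. Let $C'\to C$ be a connected finite \'etale cover. Then there are infinitely many closed points $Q\in C$ such that
\begin{enumerate}
\item the preimage of $Q$ in $C'$ is a single point;
\item for $v\in S$, the divisor $Q\times_kk_v$ is the sum of a divisor as close as we like to $E_v$ and of neutral points;
\item for finite $v\notin S$, all points of $Q\times_kk_v$ are neutral.
\end{enumerate}
\end{proposition}

\begin{proof}
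Fix a closed point $W\in C$. Choose $S_0$ so that the following hold over the $S_0$-integers.
\begin{itemize}
\item The curve $\overline C$ has a smooth projective model $\overline\calC$. The closure $\calD$ of $D$ is \'etale, and misses the closures of $W$ and of the support of $\Theta$.
\item Over $\calC=\overline\calC\setminus\calD$, the family extends to a smooth projective family of K3 surfaces, and $\sA$ extends to its total space.
\item All residue fields have at least $23$ elements.
\end{itemize}
The Weil bounds, Hensel's lemma and the vanishing of the Brauer group of a local ring of integers show that
\begin{equation}\label{eq:integral}
\text{for $v\notin S_0$, every closed point of $C_v$ that is integral on $\calC$ is neutral.}
\end{equation}
We now work over the $S$-integers.

For a unit $\varepsilon$ on $D_v$, let $[\varepsilon]\in J(k_v)$ be the class of $\dv f$, where $f$ is any function with $f|_D=\varepsilon$. The quotient of $J(k_v)$ by these classes embeds in the compact group of $k_v$-points of the Jacobian of $\overline C$, where $U_v$ has open image. Also, $\calO(\calD)^\times$ is cocompact in $\prod_{v\in S}\calO(D_v)^\times$, by the finiteness of class numbers. Therefore
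\begin{equation}\label{eq:finite}
\Big(\prod_{v\in S}J(k_v)/U_v\Big)\Big/\calO(\calD)^\times\quad\text{is finite.}
\end{equation}

Write the class of $\Theta-E_v$ as $B_v^+-B_v^-$, where the $B_v^\pm$ are sums of neutral points. Choose positive integers $m$ and $n_v$ with $m\deg W=n_v\deg(A_v+B_v^-)$ for all $v\in S$. Multiply them all by a large multiple of the order of the group \eqref{eq:finite}. Then there are $\varepsilon\in\calO(\calD)^\times$ and $u_v\in U_v$ with $mW+[\varepsilon]=n_v(A_v+B_v^-)+u_v$. Putting $\Theta'=\Theta+mW$, we obtain
\[
\Theta'+[\varepsilon]=E_v+(A_v+u_v)+B_v\quad\text{in }\Pic(\overline C_v,D),
\]
where $B_v=B_v^++(n_v-1)(A_v+B_v^-)$. Move the points of $B_v$ slightly, so that they remain neutral but become distinct and miss $E_v$. This only changes $u_v$ within $U_v$. By Lemma~\ref{lem:open}, we get a section $f_v\in H^0(\overline C_v,\calO(\Theta'))$ with $f_v|_D=\varepsilon$, whose zero divisor is reduced and consists of $E_v$ and neutral points.

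Since $m$ is large, $\calO(\Theta'-\calD)$ is generated by its sections on $\overline\calC$ and has no $H^1$. So $\varepsilon$ extends to $f_0\in H^0(\overline\calC,\calO(\Theta'))$. The module $V=H^0(\overline\calC,\calO(\Theta'-\calD))$ is dense in $\prod_{v\in S}V\otimes k_v$, by strong approximation. Choose $f_1\in f_0+V$ close to every $f_v$. Choose $f_2\in V$ small at every $v\in S$, and with no zero on $\overline C$ in common with $f_1$.

For $\lambda\in\bZ$, let $Q$ be the zero divisor of the section $f_1+\lambda f_2$ on $\overline C$. It satisfies (2) by Lemma~\ref{lem:constant}. Its closure misses $\calD$ because $\varepsilon$ is a unit, so it satisfies (3) by \eqref{eq:integral}. Finally, $Q$ is the fiber of $f_1/f_2$ over $-\lambda$. Hilbert's irreducibility theorem, applied to $C'\to\bP^1$, gives infinitely many $\lambda\in\bZ$ for which $Q$ is a closed point satisfying (1).
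\end{proof}

\section{Computation of the Picard and Brauer groups}\label{S:Picard}

We now deform a given obstruction to a general K3 surface. Hilbert irreducibility was used to obtain Picard rank one by Terasoma and by Ellenberg \cite{Ell}.

\begin{proposition}\label{prop:deform}
Let $k_0$ be a totally imaginary number field, and let $n>1$ be prime to $6$. Let $X_0$ be a K3 surface over $k_0$, with an ample line bundle $h$ of degree $2d$ that is primitive over $\bar k_0$. Let $a_0\in H^2(X_0,\mu_n)$ have Brauer class $\sA_0$, and assume that the image of $a_0$ in $H^2(\overline X_0,\mu_n)/\langle h\rangle$ has order $n$.

Then there are a finite extension $k/k_0$, a polarized K3 surface $(X,h)$ of degree $2d$ over $k$, and $\sA\in\Br(X)$, such that
\[
\Pic(\overline X)=\bZ h,\qquad \Br(X)/\Br_0(X)=\langle\sA\rangle\simeq\bZ/n\bZ,\qquad I(X,\sA)=I(X_0,\sA_0).
\]
We may take $X$ in any given dense open subset of the moduli space.
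\end{proposition}

\subsection{Reflections}
Fix an embedding $\bar k_0\subset\bC$. Put $\Lambda=h^\perp\subset H^2(X_0(\bC),\bZ)$, and
\[
N=H^2(\overline X_0,\bQ/\bZ(1))/(h\otimes\bQ/\bZ)\simeq\Hom(\Lambda,\bQ/\bZ).
\]
The class $a_0$ gives an element $\alpha\in N$ of order $n$. Let $\Lambda_\alpha\subset\Lambda$ be its kernel. Let $\Gamma$ be the group generated by the reflections $x\mapsto x+(x\cdot\delta)\delta$ in the vectors $\delta\in\Lambda_\alpha$ of square $-2$. It fixes the image of $a_0$ in $H^2(\overline X_0,\mu_n)$.

\begin{lemma}\label{lem:reflections}
The group $\Gamma$ is infinite, and $N^\Gamma=\langle\alpha\rangle$. If $r\nmid6dn$ is prime, then $\Gamma$ acts irreducibly on $N[r]$, and some $\gamma\in\Gamma$ fixes no nonzero element of $N[r]$.
\end{lemma}

\begin{proof}
The even lattice $\Lambda_\alpha$ has signature $(2,19)$, and its discriminant group is generated by three elements. By \cite[Corollary~1.13.5]{Nik}, it has a sum of two hyperbolic planes as an orthogonal summand. Let $e,f$ be the standard basis of the first plane. For $x\in\Lambda_\alpha$ orthogonal to $e$ and $f$, put $\delta_x=x+e-(1+x^2/2)f$. Then
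\[
\delta_x\cdot f=1,\qquad \delta_x\cdot\delta_y=-2-\tfrac12(x-y)^2,\qquad \delta_{x+y}-\delta_x-\delta_y+\delta_0=-(x\cdot y)f .
\]
So the $\delta_x$ are infinitely many vectors of square $-2$. Taking $x\cdot y=1$, we see that they generate $\Lambda_\alpha$. Since $\delta_x\cdot f=1$, an element of $N$ fixed by the reflection in $\delta_x$ vanishes on $\delta_x$. Hence $N^\Gamma=\langle\alpha\rangle$.

The space $N[r]\simeq\Lambda/r\Lambda$ is nondegenerate and spanned by the $\delta_x$. A $\Gamma$-stable subspace contains every $\delta_x$ that is not orthogonal to it. As $r\ge5$, for any $x$ and $y$ some $\delta_z$ is orthogonal to neither $\delta_x$ nor $\delta_y$ modulo $r$. This gives irreducibility. For $\gamma$, take the product of the reflections in $21$ of the $\delta_x$ that form a basis of $N[r]$. By linear independence, a vector fixed by $\gamma$ is orthogonal to all $21$ of them, so it is zero.
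\end{proof}

\subsection{Proof of Proposition~\ref{prop:deform}}
Let $H$ be the Hilbert scheme over $k_0$ of K3 surfaces in $\bP^{9d+1}$ embedded by three times a primitive polarization of degree $2d$. It is smooth and quasi-projective, and it is a $\mathrm{PGL}_{9d+2}$-bundle over the moduli stack. By the Torelli theorem and the surjectivity of the period map \cite[Chapters~5--7]{Huy}, its geometric monodromy group contains the reflection in every vector of $\Lambda$ of square $-2$.

Let $\pi$ denote the universal family. The sheaf $R^2\pi_*\mu_n$ is represented by a finite \'etale cover of $H$, on which $(X_0,a_0)$ gives a $k_0$-point $P$. The component $M$ containing $P$ is geometrically integral, and its geometric monodromy group contains $\Gamma$.

Embed $M$ in a projective space and cut it by general quadrics through $P$. After shrinking, we get a smooth affine geometrically integral curve $C\ni P$ that meets the preimage of the given open subset of moduli. The quadrics through $P$ embed $M\setminus\{P\}$, so $\pi_1(C(\bC))\to\pi_1(M(\bC))$ is surjective by the Lefschetz theorem for quasi-projective varieties \cite[Part~II, \S1.2]{GM}. Thus the monodromy of $\pi\colon\calX\to C$ contains $\Gamma$. In particular it is infinite, and the period map is nonconstant.

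The pullback $H^3(C,\mu_n)\to H^3(\calX,\mu_n)$ is injective, since $\pi_*(\pi^*x\cup c_2(T_{\calX/C}))=24x$. As $R^1\pi_*\mu_n=0$, the Leray spectral sequence shows that the tautological section of $R^2\pi_*\mu_n$ lifts to a class $a\in H^2(\calX,\mu_n)$. After adding a constant, $a$ restricts to $a_0$ over $P$. Let $\sA$ be its Brauer class.

Take $S_0$ and $\calC$ as in Proposition~\ref{prop:global}, with $\Theta=P$, and take $r$ and $\gamma$ as in Lemma~\ref{lem:reflections}. By the Chebotarev theorem for arithmetic schemes \cite[Chapter~9]{Ser}, there is a closed point $c\in\calC[1/r]$ whose Frobenius $\varphi$ acts on $N[r]$ as a conjugate of $\gamma$. Let $v_1\notin S_0$ be the place below $c$. Lift $c$ to a closed point $P'$ of $C_{v_1}$ whose ring of integers has residue field $\kappa(c)$.

The determinant of $1-\varphi$ on the Tate-twisted primitive cohomology of the fiber at $c$ is a rational number, independent of the prime of the coefficients. It is nonzero, because it is a unit at $r$. Hence there is a finite set $\mathcal R$ of primes, containing the divisors of $rn$, such that $N[r']^\varphi=0$ for all primes $r'\notin\mathcal R$. Put $n'=n\prod_{r'\in\mathcal R}r'$, and let $C'\to C$ be the connected Galois cover defined by the action of $\pi_1(C)$ on $N[n']$.

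Apply Proposition~\ref{prop:global} with
\[
S=S_0\cup\{v_1\},\qquad E_v=P\ \ (v\in S_0),\qquad E_{v_1}=P'.
\]
This is allowed because $P$ and $P'$ are neutral at $v_1$, by \eqref{eq:integral}. Choose a resulting point $Q$ above the given open subset of moduli, and put $k=\kappa(Q)$ and $X=\calX_Q$. For each $v\in S_0$, one place of $k$ above $v$ has the same set of invariants as $X_0$ has at $v$. At all remaining places of $k$ the set is $\{0\}$. It is also $\{0\}$ for $X_0$ at every place outside $S_0$. Therefore $I(X,\sA)=I(X_0,\sA_0)$.

The groups $G=\Gal(\bar k/k)$ and $\pi_1(C)$ have the same image on $N[n']$. Now $(\Pic(\overline X)/\bZ h)\otimes\bF_r$ is a $G$-stable subspace of $N[r]$ of dimension at most $19$. By irreducibility it is zero. So $\Pic(\overline X)=\bZ h$ and $\Br(\overline X)=N$.

By the choice of $P'$, some element of $G$ acts as a conjugate of $\varphi$. Thus $N^G$ has $r'$-torsion only for $r'\in\mathcal R$. Moreover, $N^G[n']=\langle\alpha\rangle$ is killed by $n$, and $nr'$ divides $n'$ for each $r'\in\mathcal R$. It follows that $N^G=\langle\alpha\rangle$. Finally, $\Br(X)/\Br_0(X)$ injects into $N^G$, and $\sA$ maps to $\alpha$. \qed

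\section{A singular K3 surface with one rational point}\label{S:F2}

\subsection{The surface}
The quartic \eqref{eq:quartic} is singular exactly at $[1:0:0:0]$ and $[0:1:0:0]$. At each of these points it is formally isomorphic over $\bF_2$ to $uu'=w^5$; see \S\ref{ss:singular}. Its minimal resolution $\wY$ is therefore a K3 surface.

The lines $y=w=0$ and $x=w=0$ meet at a smooth point. Each passes through one singular point as a branch of $w=0$, so its strict transform meets an end of the exceptional $A_4$ chain transversally. We obtain a chain $E_1,\dots,E_{10}$ of $(-2)$-curves over $\bF_2$, in which $E_5$ and $E_6$ are the lines. If $H$ is the hyperplane class, put
\[
h=H+\sum_{i=1}^{10}\min(i,11-i)\,E_i .
\]
Then $h^2=14$ and $h\cdot E_i=0$, and $h$ is positive on all other curves. Contracting the chain gives a projective surface $Y$ with trivial dualizing sheaf, on which $h$ is an ample line bundle. Its unique singular point $o$ has completed local ring $\bF_2[[u,u',z]]/(uu'-z^{11})$.

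By \S\ref{ss:counts},
\begin{equation}\label{eq:counts}
\#\wY(\bF_2)=21,\qquad\#\wY(\bF_4)=53,\qquad\#\wY(\bF_8)=141.
\end{equation}
The chain alone has $21$ points over $\bF_2$, so
\[
Y(\bF_2)=\{o\}.
\]

\subsection{The action of Frobenius}
Let $\varphi$ be the Frobenius acting on $H^2(\wY_{\overline\bF_2},\bZ_{11}(1))$. Let $\lambda_1,\dots,\lambda_{11}$ be its eigenvalues on the orthogonal complement $T$ of $h,E_1,\dots,E_{10}$. They have absolute value $1$ and are permuted by inversion. The trace formula and \eqref{eq:counts} give
\begin{equation}\label{eq:traces}
\sum\lambda_j=-3,\qquad\sum\lambda_j^2=-2,\qquad\sum\lambda_j^3=-\tfrac32 .
\end{equation}

\begin{lemma}\label{lem:Frobenius}
If $\nu\in H^2(\overline Y,\mu_{11})$ is fixed by $\varphi$ and $\nu\cdot h=0$, then $\nu$ lies in $(\varphi-1)H^2(\overline Y,\mu_{11})$.
\end{lemma}

\begin{proof}
Put $b_j=\lambda_j+\lambda_j^{-1}\in[-2,2]$. By \eqref{eq:traces}, $\sum b_j^2(b_j+2)=15$. All the terms are nonnegative, and an eigenvalue $1$ would contribute $16$. So no $\lambda_j$ equals $1$. Hence $\Pic(\wY)$ has rank $11$, and Tate's conjecture holds for $\wY$. The classes $h,E_1,\dots,E_{10}$ span a lattice of squarefree discriminant $14\cdot11$, so they form a basis of $\Pic(\wY)$.

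The Artin--Tate formula (\cite{Mil}; see \cite{LLR} for characteristic $2$) now reads
\[
\prod(1-\lambda_j)=77\cdot\#\Br(\wY).
\]
Since $\sum|1-\lambda_j|^2=28$, the product is at most $(28/11)^{11/2}<171$. It is therefore divisible by $11$ exactly once. So $\varphi$ has a single Jordan block with eigenvalue $1$ on $T/11T$. This block has size at least $2$, because the eigenvalues congruent to $1$ occur in pairs $\lambda_j\ne\lambda_j^{-1}$. Thus every fixed vector of $T/11T$ is in the image of $\varphi-1$.

The $E_i$ span a primitive sublattice of $\Pic(\wY)$, hence of $H^2(\wY_{\overline\bF_2},\bZ_{11}(1))$. The Leray spectral sequence for $\wY\to Y$ identifies $H^2(\overline Y,\mu_{11})$ with their orthogonal complement modulo $11$, which by primitivity is $\bF_{11}h\oplus T/11T$. The lemma follows.
\end{proof}

\subsection{Obstructions to deformation}
Let $0\to\Omega^1_Y\to\calP\to\calO_Y\to0$ be the extension defined by $c_1(h)$.

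\begin{lemma}\label{lem:unobstructed}
We have $H^2(Y,\calP^\vee)=0$.
\end{lemma}

\begin{proof}
We work over $\overline\bF_2$. By Serre duality, we must show that $H^0(Y\setminus\{o\},\calP)=0$. The singularity is the tame quotient of the plane by $\mu_{11}$, so the $1$-forms on a punctured neighborhood of $o$ are generated by $du$, $du'$, $z\,du/u$ and $z\,du'/u'$. These are regular on the resolution, since $z$ vanishes wherever $u$ or $u'$ does. As $h$ is trivial near $o$, sections of $\calP$ on $Y\setminus\{o\}$ extend to the corresponding bundle on $\wY$. We have $H^0(\wY,\Omega^1)=0$ \cite{Del}. So it suffices to show that $c_1(h)\neq0$ in $H^1(\wY,\Omega^1)$.

For this we use an argument going back to Ogus \cite{Ogu}. Let $M$ be the second crystalline cohomology of $\wY$, over the Witt ring $W$, with Frobenius $\Phi$. Let $c\in M$ be the class of $h$, so that $\Phi c=2c$. Since $h$ is not divisible by $2$, the reduction of $c$ in $M/2M=H^2_{\rm dR}(\wY)$ is nonzero \cite[Proposition~1.4]{Del}. By Mazur's theorem \cite[Theorem~8.26]{BO}, the step $F^i$ of the Hodge filtration is the image of $\Phi^{-1}(2^iM)$. In particular, $\Phi$ has rank one modulo $2$.

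Suppose that $c_1(h)=0$. Then $c=x+2x'$ with $\Phi x\in4M$, whence $c\equiv\Phi x'\pmod 2$. So $\Phi M$ is contained in $M'=Wc+2M$, and $\Phi M'\subseteq2M'$. All slopes are then at least $1$, and the $\lambda_j$ are integral at $2$. This contradicts \eqref{eq:traces}.
\end{proof}

\section{Constructing a Brauer class of order eleven}\label{S:eleven}

\subsection{The deformation}
Let $\theta=\zeta_{23}+\zeta_{23}^{-1}$. The field $F=\bQ(\theta)$ is cyclic of degree $11$, its ring of integers is $\bZ[\theta]$, and $2$ is inert in it. Let $\sigma$ be the Frobenius at $2$, and let $\chi\colon\Gal(F/\bQ)\to\bZ/11\bZ$ send $\sigma$ to $1$. The conjugates $\theta_i=\sigma^i\theta$ are distinct modulo $2$. Put
\[
g(z,t)=\prod_{i=0}^{10}(z-2\theta_i^2-t\theta_i)\in\bZ[t,z].
\]
Let $R$ be the henselization of $\bZ[t]$ at $(2,t)$. We deform the singularity of $Y$ to $uu'=g$, so that Frobenius permutes the roots cyclically. Galois actions through the Weyl group of a singularity also underlie the examples of \cite{LM}.

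\begin{lemma}\label{lem:lift}
There is a flat projective polarized $R$-scheme $(\calY,h)$ with closed fiber $(Y,h)$, whose henselization $U$ at $o$ is $R$-isomorphic to the henselization of $\{uu'=g(z,t)\}$ at the origin of the closed fiber.
\end{lemma}

\begin{proof}
This is the usual local-to-global argument \cite{Wah}, applied to a pair. The surface $Y$ is a reduced local complete intersection. So the obstructions to deforming $(Y,h)$ lie in $\Ext^2(\calP,\calO_Y)$, and the liftings over a small extension form a torsor under $\Ext^1(\calP,\calO_Y)$. The sheaf $\mathcal{E}xt^2(\calP,\calO_Y)$ is zero, and $\mathcal{E}xt^1(\calP,\calO_Y)$ is the module $T^1$ of first-order deformations of the singularity. By Lemma~\ref{lem:unobstructed}, $\Ext^2(\calP,\calO_Y)=0$ and $\Ext^1(\calP,\calO_Y)\to T^1$ is surjective.

We can therefore realize the local deformation $uu'=g$ order by order over $\widehat R=\bZ_2[[t]]$, and algebraize the result by Grothendieck's existence theorem. By Artin approximation over the excellent ring $\widehat R$ \cite[Tag~0CAV]{Stacks}, this scheme and $\{uu'=g\}$ have a common \'etale neighborhood at $o$, with residue field $\bF_2$. All these data are defined over a finitely generated $R$-subalgebra of $\widehat R$. By \cite{Art}, they can be replaced by data over $R$ with the same closed fiber.
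\end{proof}

The smooth fibers of $\calY$ are K3 surfaces of degree $14$. Let $\Sigma\subset\calY$ be the locus where $\calY\to\Spec R$ is not smooth. It is finite over $R$ with unique closed point $o$, so we may also view it as a closed subscheme of $U$. It lies over the zero locus of the discriminant of $g$, which up to a unit is
\[
\Delta(t)=\prod_{i<j}(t+2\theta_i+2\theta_j)^2 .
\]

\subsection{The Azumaya algebra}

\begin{proposition}\label{prop:class}
There is a class $\sA\in\Br(\calY\setminus\Sigma)[11]$ whose restriction to $U[1/u]$ is the cyclic algebra $(\chi,u)$.
\end{proposition}

\begin{proof}
Put $V=U\setminus\Sigma$, and let $V'=V\otimes\bZ[\theta]$, a cyclic \'etale cover of $V$. On the regular scheme $V'$, the divisors $D_i=\{u=z-2\theta_i^2-t\theta_i=0\}$ are permuted cyclically, and their sum is $\dv u$. Put $\calL_j=\calO(D_0+\dots+D_{j-1})$. Then
\[
\bigoplus_{j=0}^{10}\calL_j\,\xi^j,\qquad \xi^{11}=u,\qquad \xi f=\sigma(f)\xi,
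\]
is an Azumaya algebra on $V$ that extends $(\chi,u)$. Indeed, $D_0$ has an equation $e$ locally over $V$, and there the algebra is cyclic, attached to $\chi$ and the unit $u/\Nm(e)$.

Let $\beta\in H^2(V,\mu_{11})$ be the class of this algebra. Over $V'$, the algebra or its opposite is the endomorphism algebra of $\bigoplus\calL_j$. So $\beta$ becomes $\pm\sum c_1(\calL_j)$ there. On the geometric closed fiber $\overline V$ of $V$, every $D_i$ restricts to $\overline D=\{u=z=0\}$, and $11\overline D=\dv u$. Since $0+1+\dots+10$ is divisible by $11$, the class $\beta$ vanishes on $\overline V$.

By excision and proper base change, the obstruction to extending $\beta$ to $\calY\setminus\Sigma$ is its image under
\[
H^2(V,\mu_{11})\longrightarrow H^3_\Sigma(U,\mu_{11})=H^3_\Sigma(\calY,\mu_{11})\longrightarrow H^3(\calY,\mu_{11})=H^3(Y,\mu_{11}).
\]
This map factors through $H^3_o(Y,\mu_{11})$. As $\beta$ vanishes on $\overline V$, its image in that group comes from $H^1(\bF_2,H^2_o(\overline Y,\mu_{11}))$. Now
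\[
H^2_o(\overline Y,\mu_{11})=H^1(\overline V,\mu_{11})=\Pic(\overline V)[11]
\]
is generated by $\overline D$, which is fixed by Frobenius. The image $\nu\in H^2(\overline Y,\mu_{11})$ of this generator satisfies $\nu\cdot h=0$, because $h$ is trivial near $o$. By Lemma~\ref{lem:Frobenius}, $\nu$ is zero in the group of coinvariants $H^1(\bF_2,H^2(\overline Y,\mu_{11}))$. So the obstruction vanishes.

Hence some $a\in H^2(\calY\setminus\Sigma,\mu_{11})$ has the same boundary as $\beta$. Then $a|_V=\beta$, since $H^2(U,\mu_{11})=H^2(\bF_2,\mu_{11})=0$. Take for $\sA$ the Brauer class of $a$.
\end{proof}

\subsection{Evaluation of the local invariants}
The data $(\calY,h,\sA)$ descend to a connected affine \'etale neighborhood $(\calC,b)$ of the point $(2,t)$ of $\Spec\bZ[t]$. After refining it, we may assume the following.
\begin{itemize}
\item The fibers over the locus $\Delta\ne0$ are smooth K3 surfaces.
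\item The curve $\calC\otimes\bF_2$ is irreducible, and $t$ vanishes on it only at $b$.
\item The field of constants $k_0$ of $\calC\otimes\bQ$ contains $\sqrt{-7}\in R$, and so is totally imaginary.
\end{itemize}
The point $b$ lies over a place $v_0$ of $k_0$ with completion $\bQ_2$. Let $C$ be the locus $\Delta\neq0$ in $\calC\otimes\bQ$, regarded as a curve over $k_0$.

The period map of the family over $C$ is nonconstant. To see this, note that the fiber at the point $t=-2(\theta_0+\theta_1)$ of $\Spec R$ has only nodes as singularities, and has at least one. After a simultaneous resolution over a complex disc, an exceptional curve gives a $(1,1)$-class of square $-2$ orthogonal to $h$. This class cannot remain of type $(1,1)$ on the nearby fibers, where $h$ is ample. So we are in the setting of \S\ref{S:fibers}.

Put $L=F\otimes\bQ_2$, and let $\calC_2$ be the base change of $\calC$ to the ring of integers $\bZ_2$ at $v_0$. The coordinate $t$ identifies the residue disc of $b$ with the open unit disc. No sum $\theta_i+\theta_j$ with $i\ne j$ is rational, since otherwise applying $\sigma^{j-i}$ would give $\theta_i=\theta_{2j-i}$. So the zeros of $\Delta$ in this disc all have residue field $L$. Let $P_0\in C(\bQ_2)$ be the point $t=0$ of the disc.

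\begin{lemma}\label{lem:evaluation}
We have $I(P_0)=\{1/11,\dots,10/11\}$. A closed point $P$ of $C_{v_0}$ that is integral on $\calC_2$ is neutral if $\kappa(P)\supseteq L$, or if it specializes to a point other than $b$ whose residue field has at least $23$ elements.
\end{lemma}

\begin{proof}
Since $Y(\bF_2)=\{o\}$, every $\bZ_2$-point of the fiber over $P_0$ factors through $U$. These points are the solutions of
\[
uu'=\prod_i(z-2\theta_i^2),\qquad u,u',z\in2\bZ_2 .
\]
Each factor on the right has valuation exactly $1$, as $\theta_i^2$ does not reduce to an element of $\bF_2$. So the valuation of $u$ takes precisely the values $1,\dots,10$. Up to a sign convention, the invariant of $(\chi,u)$ is this valuation divided by $11$.

Now let $P$ be as in the statement. The reduction of the fiber over $P$ has a smooth rational point by the Weil bounds, so this fiber has a $\kappa(P)$-point. An integral point that misses $\Sigma$ has invariant $0$. One that meets $\Sigma$ factors through $U$. In that case $\kappa(P)\supseteq L$, and $\chi$ is trivial on $\kappa(P)$, so the invariant is again $0$.
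\end{proof}

\begin{lemma}\label{lem:moving}
The class of $P_0$ lies in $G_{v_0}$.
\end{lemma}

\begin{proof}
Take a normal projective closure of $\calC_2$ over $\bZ_2$, and contract the components of the special fiber that miss $\calC_2$. This is possible over a henselian base \cite[\S6.7]{BLR}. On the resulting model, let $B$ be the finite set of closed points consisting of $b$, the points outside $\calC_2$, and the points whose residue field has fewer than $23$ elements. Let $\calO_B$ be the semilocal ring at $B$.

The closure of the boundary $D$ is a disjoint union $\calD_1\sqcup\calD_2$. Here the generic fiber $D_1$ of $\calD_1$ consists of the zeros of $\Delta$ in the residue disc of $b$, and the closed points of $\calD_2$ lie outside $\calC_2$. By the Chinese remainder theorem, there is $\tau\in\calO_B$ that cuts out the closure of $P_0$ near $b$, and equals $1$ on $\calD_2$ and on $B\setminus\{b\}$. The other zeros and poles of $\tau$ specialize outside $B$. So $\dv\tau-P_0\in G_{v_0}$ by Lemma~\ref{lem:evaluation}.

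We must correct the values of $\tau$ on $D_1$. Since $\calO(D_1)$ is a product of copies of $L$, every unit in it is a norm from $\calO(D_1)\otimes L$. Write $\tau|_{D_1}=\Nm(\eta_1)/\Nm(\eta_2)$ with $\eta_i\in\calO(\calD_1)\otimes\calO_L$. Lift $\eta_i$ to an element $\psi_i\in\calO_B\otimes\calO_L$ equal to $1$ on $\calD_2$ and on $B\setminus\{b\}$. Then $\tau\Nm(\psi_2)/\Nm(\psi_1)$ equals $1$ on $D$. It therefore suffices to show that $\dv\Nm(\psi_i)\in G_{v_0}$.

This divisor is a combination of push-forwards of closed points $P'$ of $C_L$ that are integral on $\calC_2$. View such a $P'$ as a $\kappa(P')$-point of $C$, and move it slightly so that it generates $\kappa(P')$ over $\bQ_2$. It then defines a closed point that is neutral by Lemma~\ref{lem:evaluation}. The class of this point differs from the push-forward of $P'$ by an element of the open subgroup $U_{v_0}\subseteq G_{v_0}$ of Lemma~\ref{lem:open}.
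\end{proof}

\begin{proposition}\label{prop:eleven}
There are a totally imaginary number field, a polarized K3 surface $X_{11}$ of degree $14$ over it, and a class $\sA\in\Br(X_{11})[11]$, with $I(X_{11},\sA)=\{1/11,\dots,10/11\}$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:global} with $\Theta=0$, $C'=C$, $S=S_0\cup\{v_0\}$, $E_{v_0}=P_0$, and $E_v=0$ for $v\ne v_0$. Its hypothesis holds by Lemma~\ref{lem:moving}. The fiber over $Q$ has set of invariants $I(P_0)$ at one place of $\kappa(Q)$, and $\{0\}$ at all others.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

Write $n=\ell^m$. For $\ell=5$ or $7$, let $(X_0,\sA_0)$ be the example of Theorem~\ref{thm:Q} over $k_0=\bQ(\sqrt{-p})$, polarized as in Lemma~\ref{lem:polarization}. For $\ell=11$, take the example of Proposition~\ref{prop:eleven}, and let $k_0$ be its ground field; its polarization is primitive because $14$ is squarefree. In each case
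\begin{equation}\label{eq:final}
\emptyset\ne I(X_0,\sA_0)\subseteq\tfrac1\ell\bZ/\bZ\setminus\{0\}.
\end{equation}

Lift $\sA_0$ to $a_1\in H^2(X_0,\mu_\ell)$. Suppose first that $m=1$, and put $a_0=a_1$. The kernel of $H^2(X_0,\mu_\ell)\to H^2(\overline X_0,\mu_\ell)$ consists of constant classes, and $\sA_0$ is not constant by \eqref{eq:final}. So $a_0$ is not a multiple of $h$ on $\overline X_0$.

If $m\ge2$, let $a_0\in H^2(X_0,\mu_n)$ be the image of $a_1$ plus the fiber class $\Phi$. Its Brauer class is still $\sA_0$. Under the surjection $\mu_n\to\mu_\ell$ it maps to the class of $\Phi$. By Lemma~\ref{lem:polarization}, it has order $n$ in $H^2(\overline X_0,\mu_n)/\langle h\rangle$.

In both cases Proposition~\ref{prop:deform} applies. It yields, in any dense open subset of the moduli space, a pair $(X,\sA)$ that satisfies (1) and (2), with $I(X,\sA)=I(X_0,\sA_0)$. By \eqref{eq:final}, it satisfies (3), and $I(X,\ell\sA)=\{0\}$. Every proper subgroup of $\langle\sA\rangle$ lies in $\langle\ell\sA\rangle$, so (4) holds too. \qed

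\begin{remarks}\
\begin{enumerate}
\item One would like to know exactly which primes can obstruct the Hasse principle on a K3 surface. We have not settled this: the case $\ell\ge13$ is left open. The construction of \S\ref{S:twists} stops at $7$, the largest prime order of a symplectic automorphism in characteristic zero. That of \S\ref{S:eleven} calls for a K3 surface over a finite field with an $A_{\ell-1}$ singularity and no smooth rational point, and we found no suitable surface for $\ell=13$. Smooth K3 surfaces without rational points over finite fields are studied in \cite{AEKS}.
\item We do not know whether any case of Theorem~\ref{thm:main} holds with $k=\bQ$.
\end{enumerate}
\end{remarks}

\section{Computations}\label{S:computations}

\subsection{Power residues}\label{ss:residues}
Modulo $11$, the equation $\delta(t)=0$ gives $t=\pm1$, that is, $s^2-6s+1=0$ or $s^2-4s+1=0$. The first has no root. The second has roots $7$ and $8$, while the nonzero fifth powers are $\pm1$. Modulo $631$,
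\[
\delta(t)=(t-56)(t-170)(t-413),\qquad 56^{90}=21,\quad170^{90}=441,\quad413^{90}=133,
\]
so no root is a seventh power.

\subsection{Singularities of the quartic}\label{ss:singular}
On the chart $w=1$, the partial derivatives of $f_4$ are
\[
(z+1)(y^2+z),\qquad z(x^2+z+1),\qquad (x+y)(xy+1)+z^2 .
\]
If $z\in\bF_2$, the vanishing of the first two forces $f_4=1$. Otherwise it gives $z=y^2$ and $x=y+1$. The third derivative is then $(y+1)(y^3+y^2+1)$, while $f_4=(y^3+y+1)^2$. These have no common zero.

The plane section $w=0$ is $xy(xy+xz+yz)=0$. It is singular only at the three coordinate points, and the surface is smooth at $[0:0:1:0]$.

On the chart $x=1$, the quadratic part of $f_4$ at the origin is $y(y+z)$. By the splitting lemma, $f_4=uu'+\rho(w)$ in suitable formal coordinates, where $\rho$ is the value of $f_4$ on the branch $\partial_yf_4=\partial_zf_4=0$. This branch is $z=0$, $y=w^2$, and $\rho=w^5$. On the chart $y=1$, the quadratic part is $x(x+z+w)$. The critical branch is $z=w$, $x=w^2+w^3+\cdots$, and $\rho=x^2(1+w)+w^4=w^5+\cdots$.

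\subsection{Point counts}\label{ss:counts}
Over $\bF_q$, the plane section has $3q-1$ points, and resolving the singularities adds $8q$. So $\#\wY(\bF_q)=11q-1+N_q$, where $N_q$ counts the solutions of $Ay^2+By+C=0$ with
\[
A=x(x+z+1),\qquad B=z(x^2+z+1),\qquad C=(z^2+z)(x+z)+1 .
\]
For $z=0$ and $z=1$ the equation is $y^2(x^2+x)=1$ and $x^2(y^2+y)=1$, respectively. Each has $q-2$ solutions, so $N_2=0$.

For $z\notin\bF_2$, each of the three values $x=0$, $z+1$, $\sqrt{z+1}$ gives one solution. Any other $x$ gives two solutions or none, according as $AC/B^2$ has trace $0$ or $1$ to $\bF_2$. Over $\bF_4$ the only other value is $x=1$, where $AC/B^2=z$ has trace $1$. Thus $N_4=4+2\cdot3=10$.

Write $\bF_8=\bF_2(\gamma)$ with $\gamma^3=\gamma+1$. The elements of trace zero are $0,\gamma,\gamma^2,\gamma^4$. Up to conjugacy we may take $z=\gamma$ or $z=\gamma^3$:
\[
\begin{array}{c||ccccc|ccccc}
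 &\multicolumn{5}{c|}{z=\gamma}&\multicolumn{5}{c}{z=\gamma^3}\\
x&1&\gamma&\gamma^2&\gamma^4&\gamma^6&1&\gamma^2&\gamma^3&\gamma^5&\gamma^6\\
\hline
AC/B^2&0&\gamma^3&\gamma^3&\gamma^3&\gamma^3&\gamma^2&\gamma^2&\gamma&1&\gamma^3
\end{array}
\]
Hence $N_8=12+3\cdot5+3\cdot9=54$. This proves \eqref{eq:counts}.

\end{document}
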